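\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}
{\hspace*{\fill}$\Box$\end{trivlist}}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sW}{{\sf W}}
\newcommand{\sP}{{\sf P}}

\begin{document}

\title{On Definability and Weak and Strong Interpolation in Abstract Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that the Beth Definability Property and
$\Delta$-Interpolation together do not imply Craig Interpolation. The
counterexample is a countable regular logic between First Order Logic and
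$L_{\omega_1\omega}$. From a strongly compact cardinal we obtain a second
counterexample, which is countably compact. This decides the implication
among the three properties that was left over by the independence results
of Makowsky and Shelah.
\\
\\
{\em AMS Classification:} 03C95, 03C40, 03C75, 03C20. \\
{\em Keywords:} Craig Interpolation, $\Delta$-Interpolation, Beth
Definability, Abstract Model Theory.
\end{abstract}

\section{Introduction}
\label{intro}

Craig's Interpolation Theorem has two classical consequences. One is Beth's
Theorem, which turns implicit definitions into explicit ones. The other is
$\Delta$-Interpolation (or Souslin--Kleene Interpolation), which says that
a projective class with projective complement is elementary. Abstract Model
Theory regards these statements as properties of a logic and asks how they
are related. We refer to \cite{ebb}, \cite{mak} and the recent survey
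\cite{vaa} for background.

In every regular logic Craig's property implies the other two, and neither
of these implies the other. Makowsky and Shelah \cite{ms}, \cite{sh90} give
logics with $\Delta$-Interpolation but without Beth's property. Shelah
\cite{sh85} gives a compact logic with Beth's property but without
$\Delta$-Interpolation. One question remains:
\begin{center}
{\em Do Beth's property and $\Delta$-Interpolation together imply Craig's
property?}
\end{center}
There is a reason to expect that they might. Craig's property is equivalent
to the projective form of Beth's property (see \cite{ebb}). That form allows
auxiliary symbols, as $\Delta$-Interpolation does, and it allows structures
on which the definition has no solution, as Beth's property does.

Theorem \ref{mainthm}, our main result, answers the question negatively in
ZFC. In fact, every countable set of sentences of $L_{\omega_1\omega}$ is
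contained in a countable regular sublogic of $L_{\omega_1\omega}$ which is a
counterexample. By Lindstr\"om's Theorem such a logic cannot be countably
compact. Theorem \ref{compactthm} shows that countable compactness does not
save the implication either, provided there is a strongly compact cardinal.
We know of no earlier example of either kind. In both theorems
$\Delta$-Interpolation holds in its strong form, where auxiliary sorts are
allowed, while Craig Interpolation fails already for one-sorted sentences.

The idea comes from S\'agi and Shelah \cite{ss}. Their structures carry a
{\em core}, a set that has no name in the vocabulary. Two unrelated symbols
may both reveal the core. This produces a valid implication whose
interpolant would have to mention the core, while Beth's Theorem and a weak
form of interpolation survive. Their logic admits only certain very
symmetric structures, so it is not a logic in the sense of Abstract Model
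Theory. To admit all structures, we move the core out of the structures and
into the truth table of an infinitary connective. For the countably compact
example we follow their proofs in another respect: weak interpolation comes
from closure under ultraproducts, and definability comes from automorphisms.
No theorem of \cite{ss} is used.

Some further earlier work is close to our constructions. New infinitary
connectives were studied by Friedman \cite{fri}, who suggested investigating
their effect on interpolation and implicit definability, and by Harrington
\cite{har}, who added them while keeping the good properties of
$L_{\omega_1\omega}$. Our choice of truth tables resembles the generic
oracles of Blum and Impagliazzo \cite{bi}. Fortnow and Rogers \cite{fr} used
such oracles for the analogous separations in Complexity Theory. From two
strongly compact cardinals, Hodges and Shelah \cite{hs} obtained a countably
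compact logic that {\em has} Craig's property. Selecting sentences by
{\L}o\'s's Theorem and comparing models through ultralimits, as we do in
Section \ref{compact}, goes back to their work. We add a further invariance
condition, which destroys Craig's property and keeps the other two.

Section \ref{logdef} introduces the first logic, called $\cH$. Its
interpolation properties are determined in Section \ref{interpol}, and
Section \ref{defin} deals with Beth's property and completes the proof of
the main result. Section \ref{compact} contains the countably compact
example. It is the only section that goes beyond ZFC.

Our conventions are as follows. Logics are understood as in \cite{ebb}. In
particular, all structures are admitted and truth is invariant under
isomorphism. A logic is {\em regular} if it contains the atomic sentences
and is closed under Boolean connectives, first order quantifiers,
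relativization, and substitution of formulas for relation symbols.
Vocabularies are finite and may be many-sorted. They consist of relation
symbols and constants, functions being represented by their graphs. Sorts
are non-empty, and equality applies only within a sort. A logic is
{\em countable} if it has countably many sentences in each vocabulary. We
write ${}^\omega 2$ for the set of infinite $0$--$1$ sequences, and
$r\oplus s=\langle r_0,s_0,r_1,s_1,\ldots\rangle$ for $r,s\in{}^\omega 2$.

\section{A Portion of Infinitary Logic}
\label{logdef}

We first describe a language in which the core does have a name. The logic
$\cH$ will consist of sentences whose meaning does not depend on the core.

\begin{definition}
The formulas of $\cL$ are built from atomic formulas by $\neg$, $\exists$,
countable disjunctions and two $\omega$-ary connectives $\sC$ and $\sW$.
Every formula must have a finite vocabulary and finitely many free
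variables.

A valuation is a pair $v=\langle C,W\rangle$ of subsets of ${}^\omega 2$.
Under $v$, the formula $\sC\langle\alpha_n:n\in\omega\rangle$ is true iff
the sequence of truth values of the $\alpha_n$ belongs to $C$. The
connective $\sW$ is interpreted by $W$ in the same way. Satisfaction under
$v$ is denoted by $\models_v$.
\end{definition}

For $r\in{}^\omega 2$ let $\sC(r)$ and $\sW(r)$ be the sentences obtained by
applying the connectives to the sequence of $\top$'s and $\bot$'s given by
$r$. These sentences and their negations are called {\em literals}. A
{\em condition} is a countable set of literals containing no contradictory
pair. The truth of a literal depends only on the valuation, so we may say
that a valuation {\em satisfies} a condition. If $p$ is a condition, then
$\bigwedge p$ is a sentence of $\cL$ with empty vocabulary.

\begin{lemma}
\label{basiclemma}
Suppose $\varphi$ is a sentence of $\cL$ and $\cA\models_v\varphi$.

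(1) There is a countable $\cB$ with $\cB\models_v\varphi$.

(2) If $\cA$ is countable, then $v$ satisfies a condition $q$ such that
$\cA\models_w\varphi$ for every valuation $w$ satisfying $q$.
\end{lemma}

\begin{proof}
The sentence $\varphi$ has countably many subformulas. For (1), take a
countable substructure closed under Skolem functions for the existential
ones. By induction, all subformulas keep their truth values in it.

For (2), consider the subformulas that begin with $\sC$ or $\sW$, and all
assignments of their free variables in $\cA$. Each of these countably many
cases gives a sequence $r$ of truth values of the arguments. Put into $q$
the literal that records the value of the connective at $r$ under $v$. By
induction, every subformula has the same meaning in $\cA$ under $v$ and
under any $w$ satisfying $q$.
\end{proof}

The next theorem extends that of Lopez-Escobar \cite{le} and is in the
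spirit of \cite{har}. We need a single interpolant for all valuations, so we
give the proof. Apart from step (c), it is the usual argument with
inseparable pairs (see \cite{kei}).

\begin{theorem}
\label{unifthm}
Let $\varphi$ and $\psi$ be sentences of $\cL$ in vocabularies $\tau_1$ and
$\tau_2$. Suppose $\varphi\Rightarrow\psi$ is valid under every valuation.
Then there is a sentence $\vartheta$ of $\cL$ in $\tau_0=\tau_1\cap\tau_2$
such that $\varphi\Rightarrow\vartheta$ and $\vartheta\Rightarrow\psi$ are
valid under every valuation.
\end{theorem}

\begin{proof}
In this proof $\models$ refers to all structures and all valuations. Take
countably infinitely many new constants of each sort, and let $\tau_i^+$ be
$\tau_i$ together with the new constants of its sorts. Each sentence uses
only finitely many of them.

We consider pairs $(\Gamma_1,\Gamma_2)$, where $\Gamma_i$ is a finite set of
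$\tau_i^+$-sentences. A $\tau_0^+$-sentence $\vartheta$ {\em separates} the
pair if $\Gamma_1\models\vartheta$ and $\Gamma_2\models\neg\vartheta$. A new
constant missing from $\Gamma_1$ can be removed from $\vartheta$ by
universal quantification. One missing from $\Gamma_2$ can be removed by
existential quantification. So we will always choose separators whose new
constants occur in both $\Gamma_1$ and $\Gamma_2$.

Suppose $(\Gamma_1,\Gamma_2)$ is inseparable and $i,j\in\{1,2\}$. We claim
that each of the following can be done so that the pair stays inseparable.
\begin{itemize}
\item[(a)] If $\bigvee_n\alpha_n$ is a $\tau_i^+$-sentence that follows from
$\Gamma_i$, add some $\alpha_n$ to $\Gamma_i$.
\item[(b)] If $\exists x\,\alpha(x)\in\Gamma_i$, add $\alpha(c)$ to
$\Gamma_i$ for some new constant $c$.
\item[(c)] Let $\sP$ be $\sC$ or $\sW$. If
$\sP\langle\alpha_n\rangle\in\Gamma_i$ and
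$\neg\sP\langle\beta_n\rangle\in\Gamma_j$, then for some $n$ either add
$\alpha_n$ to $\Gamma_i$ and $\neg\beta_n$ to $\Gamma_j$, or add
$\neg\alpha_n$ to $\Gamma_i$ and $\beta_n$ to $\Gamma_j$.
\end{itemize}
By symmetry assume $i=1$. If (a) were impossible, the disjunction of the
resulting separators would separate $(\Gamma_1,\Gamma_2)$. For (b), take $c$
occurring in neither set. A separator of the enlarged pair does not contain
$c$, so it separates the original pair. If $j=1$, then (c) follows from (a),
because $\Gamma_1$ implies the disjunction of all the sentences
$\alpha_n\wedge\neg\beta_n$ and $\neg\alpha_n\wedge\beta_n$.

Now let $j=2$ and suppose (c) is impossible. For each $n$ choose separators
\[
\gamma_n\mbox{ of }(\Gamma_1\cup\{\alpha_n\},\Gamma_2\cup\{\neg\beta_n\}),
\qquad
\delta_n\mbox{ of }(\Gamma_1\cup\{\neg\alpha_n\},\Gamma_2\cup\{\beta_n\}).
\]
All their new constants occur in $\Gamma_1$, so we may form the sentence
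\[
\vartheta=\bigwedge_n(\gamma_n\vee\delta_n)\ \wedge\
\Big(\bigvee_n(\gamma_n\wedge\delta_n)\ \vee\
\sP\langle\gamma_n\rangle\Big).
\]
In a model of $\Gamma_1$ we have $\alpha_n\Rightarrow\gamma_n$ and
$\neg\alpha_n\Rightarrow\delta_n$, so the first conjunct holds. If no
$\gamma_n\wedge\delta_n$ holds, then $\gamma_n\Leftrightarrow\alpha_n$ for
all $n$, and hence $\sP\langle\gamma_n\rangle$ holds. Thus
$\Gamma_1\models\vartheta$. In a model of $\Gamma_2$ we have
$\gamma_n\Rightarrow\beta_n$ and $\delta_n\Rightarrow\neg\beta_n$, so no
$\gamma_n\wedge\delta_n$ holds. If the first conjunct holds, then
$\gamma_n\Leftrightarrow\beta_n$ for all $n$, and hence
$\sP\langle\gamma_n\rangle$ fails. Thus $\Gamma_2\models\neg\vartheta$. This
contradiction proves the claim.

Assume there is no interpolant, so that $(\{\varphi\},\{\neg\psi\})$ is
inseparable. Let $S_1$ consist of the atomic $\tau_1^+$-sentences, the
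sentences $\exists x(x=d)$ for constants $d$ of $\tau_1$, and the
subformulas of $\varphi$ with new constants substituted for their free
variables. Define $S_2$ likewise from $\tau_2$ and $\neg\psi$. These sets
are countable. Hence there is an increasing $\omega$-sequence of inseparable
pairs, starting with $(\{\varphi\},\{\neg\psi\})$, whose union $(T_1,T_2)$
has the following properties. For each $\alpha\in S_i$, either $\alpha$ or
$\neg\alpha$ is in $T_i$. Each disjunction in $S_i\cap T_i$ has a disjunct
in $T_i$. Each existential sentence in $S_i\cap T_i$ has an instance with a
new constant in $T_i$. Finally, (c) has been carried out whenever it applies
to $\sP\langle\alpha_n\rangle\in S_i$ and $\sP\langle\beta_n\rangle\in S_j$.

By inseparability, each finite subset of $T_i$ has a model, and $T_1$ and
$T_2$ contain the same atomic $\tau_0^+$-sentences. So the atomic sentences
in $T_1\cup T_2$ determine a $(\tau_1^+\cup\tau_2^+)$-structure $\cA$, whose
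elements are the new constants modulo the equations in $T_1\cup T_2$. Define
a valuation $v$ by declaring $\sP$ true at $r$ iff for some $i$ and some
$\sP\langle\alpha_n\rangle\in S_i\cap T_i$ we have
$\{n:r_n=1\}=\{n:\alpha_n\in T_i\}$.

By induction on $\alpha\in S_i$, we have $\cA\models_v\alpha$ iff
$\alpha\in T_i$. The only new case is $\neg\sP\langle\beta_n\rangle\in T_i$.
There (c) guarantees that the sequence of truth values of the $\beta_n$
differs from every $r$ at which $\sP$ was declared true. Hence
$\cA\models_v\varphi\wedge\neg\psi$, contrary to our hypothesis.
\end{proof}

Next we write down two sentences that reveal the core. They use a single
sort, a binary symbol $<$ and unary symbols $X,Y,Z$. Let $X_n$ be the first
order sentence saying that some element of $X$ has exactly $n$ predecessors
under $<$. Define $Y_n$ and $Z_n$ similarly, and put
\begin{align*}
\varphi^+&=\sW\langle X_0,Y_0,X_1,Y_1,\ldots\rangle\wedge
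\sC\langle X_0,X_1,\ldots\rangle,\\
\varphi^-&=\sW\langle X_0,Z_0,X_1,Z_1,\ldots\rangle\wedge
\neg\sC\langle X_0,X_1,\ldots\rangle.
\end{align*}

Fix a countable stock of sorts and symbols, with infinitely many of each
kind. Other vocabularies are reduced to these by renaming. A {\em fragment}
is a countable set of formulas of $\cL$ over this stock that contains the
atomic formulas and is closed under the first order operations, renaming,
interchanging free variables with constants, relativization and
substitution. These are countably many finitary syntactic operations, and
they have their usual meaning under each valuation. In particular, every
countable set of formulas over the stock lies in a fragment.

\begin{theorem}
\label{existthm}
Let $\Sigma$ be a countable set of sentences of $L_{\omega_1\omega}$. There
are a fragment $F\supseteq\Sigma\cup\{\varphi^+,\varphi^-\}$ and a condition
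$p$ with the following properties.

(1) If a sentence of $F$ is valid under one valuation satisfying $p$, then
it is valid under all of them.

(2) Let $\varphi,\psi\in F$ be sentences in $\tau_1,\tau_2$, and let
$\varphi\Rightarrow\psi$ be valid under a valuation satisfying $p$. Then $F$
contains a sentence in $\tau_1\cap\tau_2$ that is an interpolant under every
valuation satisfying $p$.

(3) If $\sW(r\oplus s)\in p$, then $\sC(r)\in p$ or $\neg\sC(r)\in p$.
\end{theorem}

\begin{proof}
We construct increasing sequences of fragments $F_n$ and of conditions $p_n$
satisfying (3), and let $F$ and $p$ be their unions. Start with
$p_0=\emptyset$ and any fragment
$F_0\supseteq\Sigma\cup\{\varphi^+,\varphi^-\}$. At step $n$ we treat one
sentence $\chi\in F_n$, arranging that each sentence of $F$ is treated at
some step.

If $\chi$ is valid under all valuations satisfying $p_n$, put $p_{n+1}=p_n$.
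Otherwise Lemma \ref{basiclemma} gives a condition $q\supseteq p_n$ and a
countable structure in which $\chi$ fails under every valuation satisfying
$q$. Add countably many $\sC$-literals to $q$ to obtain a condition
$p_{n+1}$ satisfying (3).

Now consider all $\tau_1,\tau_2$ and all sentences $\varphi,\psi\in F_n$ in
these vocabularies such that $\varphi\Rightarrow\psi$ is valid under all
valuations satisfying $p_n$. In each case Theorem \ref{unifthm} gives an
interpolant for $(\bigwedge p_n\wedge\varphi)\Rightarrow\psi$. Let $F_{n+1}$
be a fragment containing $F_n$ and these countably many interpolants.

Suppose $\chi\in F$ is valid under a valuation satisfying $p$. If $\chi$ was
treated at step $n$, then the first case occurred there. So for every
$m\geq n$ it is valid under all valuations satisfying $p_m$. This gives (1)
and (2), and (3) is clear.
\end{proof}

Fix such $\Sigma$, $F$ and $p$, and from now on let
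$W=\{t\in{}^\omega 2:\sW(t)\in p\}$.

\begin{definition}
\label{coredef}
A core is a set $C\subseteq{}^\omega 2$ such that $\langle C,W\rangle$
satisfies $p$. A formula of $F$ is core-free if, in each structure, it has
the same meaning under $\langle C,W\rangle$ for all cores $C$. The logic
$\cH$ consists of the core-free formulas with this common meaning.
\end{definition}

\begin{lemma}
\label{reglemma}
$\cH$ is a countable regular sublogic of $L_{\omega_1\omega}$. It contains
$\Sigma$, $\varphi^+$ and $\varphi^-$.
\end{lemma}

\begin{proof}
The operations in the definition of a fragment take core-free formulas to
core-free formulas, so $\cH$ is regular. The set $C_0=\{r:\sC(r)\in p\}$ is
a core. Since $C_0$ and $W$ are countable, under $\langle C_0,W\rangle$ both
connectives can be written as countable disjunctions of countable
conjunctions of their arguments and negated arguments. Thus every formula of
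$\cH$ is equivalent to one of $L_{\omega_1\omega}$.

The members of $\Sigma$ are trivially core-free. Suppose the first conjunct
of $\varphi^+$ or $\varphi^-$ holds in a structure, and let $r$ be the
sequence of truth values of the $X_n$. Then $r\oplus s\in W$ for some $s$.
By Theorem \ref{existthm} (3) all cores agree at $r$, so the second conjunct
does not depend on the core.
\end{proof}

\section{Interpolation}
\label{interpol}

Here are the two forms of interpolation that we compare.

\begin{definition}
A logic has the Craig Interpolation Property if, whenever $\varphi$ and
$\psi$ are sentences in $\tau_1$ and $\tau_2$ with $\varphi\models\psi$,
there is a sentence $\vartheta$ in $\tau_1\cap\tau_2$ with
$\varphi\models\vartheta$ and $\vartheta\models\psi$.

A class of $\tau$-structures is projective if it consists of the
$\tau$-reducts of the models of one sentence. This sentence may use
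additional symbols and sorts. A logic has the $\Delta$-Interpolation
Property if every projective class of $\tau$-structures with projective
complement is the class of models of a sentence in $\tau$.
\end{definition}

\begin{theorem}
\label{deltathm}
The logic $\cH$ has the $\Delta$-Interpolation Property.
\end{theorem}

\begin{proof}
Let $K$ and its complement be the classes of $\tau$-reducts of models of
$\varphi_1$ and $\varphi_2$, respectively. After renaming, the two
vocabularies intersect in $\tau$. Then $\varphi_1\Rightarrow\neg\varphi_2$
is valid. Let $\vartheta\in F$ be an interpolant as in Theorem
\ref{existthm} (2), and let $C$ be any core. Since $\varphi_1$ and
$\varphi_2$ are core-free, under $\langle C,W\rangle$ the sentence
$\vartheta$ is true in all members of $K$ and false in all other
$\tau$-structures. Hence $\vartheta$ is core-free and defines $K$.
\end{proof}

\begin{theorem}
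\label{craigthm}
The Craig Interpolation Property fails in $\cH$, even for one-sorted
sentences.
\end{theorem}

\begin{proof}
Clearly $\varphi^+\models\neg\varphi^-$. Assume that a sentence $\vartheta$
of $\cH$ in the vocabulary $\{<,X\}$ is an interpolant. By Theorem
\ref{existthm} (1),
\[
(*)\qquad \varphi^+\Rightarrow\vartheta\ \mbox{ and }\
\vartheta\Rightarrow\neg\varphi^-\ \mbox{ are valid under every valuation
satisfying }p.
\]
As $p$ is countable, there is an $r$ such that neither $\sC(r)$ nor
$\neg\sC(r)$ belongs to $p$. So there are cores $C^+$ and $C^-$ with
$r\in C^+$ and $r\notin C^-$. Let $\cA=\langle\omega,<,X\rangle$, where
$X=\{n:r_n=1\}$.

First suppose $\vartheta$ is true in $\cA$. Being core-free, it is true
under $\langle C^-,W\rangle$. Let $q$ be given by Lemma \ref{basiclemma} (2)
for this valuation. Choose $s$ with $\neg\sW(r\oplus s)\notin p\cup q$. Then
\[
w=\langle C^-,W\cup\{r\oplus s\}\rangle
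\]
satisfies $p\cup q$, so $\cA\models_w\vartheta$. But the expansion of $\cA$
by $Z=\{n:s_n=1\}$ satisfies $\varphi^-$ under $w$. This contradicts $(*)$.

If $\vartheta$ is false in $\cA$, apply the same argument to
$\neg\vartheta$, $C^+$ and $Y$. It gives a valuation satisfying $p$ under
which $\varphi^+\wedge\neg\vartheta$ has a model. This contradicts $(*)$ as
well.
\end{proof}

Note that for each fixed core $C$, the whole fragment $F$ under
$\langle C,W\rangle$ has the Craig Interpolation Property, by Theorem
\ref{existthm} (2). So naming the core restores interpolation.

\section{Definability}
\label{defin}

It remains to verify Beth's property. Unlike in Theorem \ref{deltathm}, the
interpolant now need not be core-free, and it has to be corrected.

\begin{definition}
Let $\varphi(R)$ be a sentence in $\tau\cup\{R\}$, where $R$ is a new
relation symbol on the sorts of $\tau$. A solution of $\varphi$ on a
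$\tau$-structure $\cA$ is a relation $R$ with
$\langle\cA,R\rangle\models\varphi$. We call $\varphi$ an implicit
definition if it has at most one solution on each $\tau$-structure. A logic
has the Beth Definability Property if for every implicit definition
$\varphi(R)$ there is a formula $\varrho(\bar x)$ in $\tau$ with
$\varphi\models\forall\bar x\,(R(\bar x)\Leftrightarrow\varrho(\bar x))$.
\end{definition}

\begin{theorem}
\label{beththm}
Every implicit definition in $\cH$ can be made explicit in $\cH$.
\end{theorem}

\begin{proof}
Let $\varphi(R)$ be an implicit definition in $\cH$. For a new symbol $R'$
and new constants $\bar c$, the implication
\[
(\varphi(R)\wedge R(\bar c))\Rightarrow(\varphi(R')\Rightarrow R'(\bar c))
\]
is valid. Let $\vartheta(\bar c)\in F$ be an interpolant as in Theorem
\ref{existthm} (2). If $\varphi$ has a solution on $\cA$, then
$\vartheta(\bar x)$ defines this solution under $\langle C,W\rangle$, for
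every core $C$. Put
\[
\varrho(\bar x)=\vartheta(\bar x)\wedge\varphi(\vartheta),
\]
where $\varphi(\vartheta)$ is the result of substituting $\vartheta$ for
$R$. Then $\varrho\in F$.

Fix $\cA$ and a core $C$, and evaluate under $\langle C,W\rangle$. If there
is a solution on $\cA$, then $\varphi(\vartheta)$ is true and $\varrho$
defines the solution. If there is none, then $\varphi(\vartheta)$ is false
and $\varrho$ defines the empty relation. Since $\varphi$ is core-free, its
solutions do not depend on $C$. Hence $\varrho$ is core-free, and it is the
required explicit definition.
\end{proof}

We can now state the main result.

\begin{theorem}
\label{mainthm}
Every countable set of sentences of $L_{\omega_1\omega}$ is contained in a
countable regular sublogic of $L_{\omega_1\omega}$ which

(1) has the Beth Definability Property and the $\Delta$-Interpolation
Property, and

(2) does not have the Craig Interpolation Property, even for one-sorted
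sentences.
\end{theorem}

\begin{proof}
Combine Lemma \ref{reglemma} with Theorems \ref{deltathm}, \ref{craigthm}
and \ref{beththm}.
\end{proof}

\section{A Countably Compact Counterpart}
\label{compact}

In this section $\kappa$ is an uncountable strongly compact cardinal, and
{\em small} means of cardinality less than $\kappa$. We use two standard
facts (see \cite{jech}). First, $\kappa$ is inaccessible. Second, for every
set $Z$ there is a $\kappa$-complete ultrafilter on the set of small subsets
of $Z$ which is {\em fine}, that is, contains $\{s:z\in s\}$ for each
$z\in Z$.

All ultraproducts and ultrapowers below have small index sets. An
{\em ultralimit} of $\cA$ is the union of a chain
$\cA=\cA_0\preceq\cA_1\preceq\cdots$, where $\cA_{n+1}$ is an ultrapower of
$\cA_n$ and contains it diagonally.

Our logic will be invariant under ultraproducts, ultralimits and one further
operation. Two lemmas provide the symmetries needed for Beth's property. The
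first is a version of Frayne's Lemma and Kochen's Theorem (see \cite{chk},
\cite{koc}) in which the index sets stay small although the structures are
large.

Let $\cM$ be a {\em full} structure: its universe $M$ has at least $\kappa$
elements, and every finitary relation and function on $M$ has a name. (Full
structures are auxiliary, and their vocabularies are infinite.) Call
$\cN\succeq\cM$ {\em thin} if there is a small $X\subseteq M$ such that
$X^{\cN}$ is small and every element of $\cN$ has the form $f(b)$, with
$f:M\to M$ and $b\in X^{\cN}$. Such an $X$ is a {\em base} for $\cN$.

\begin{lemma}
\label{thinlemma}
(1) $\cM$ is thin, and ultrapowers and ultralimits of thin structures are
thin. Every small subset of a thin $\cN$ lies in $X^{\cN}$ for some base $X$.

(2) If $\cN,\cN'$ are thin and the finite tuples $\bar b\in\cN$,
$\bar b'\in\cN'$ have the same type, then $\langle\cN,\bar b\rangle$ and
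$\langle\cN',\bar b'\rangle$ have isomorphic ultralimits.
\end{lemma}

\begin{proof}
(1) Any singleton is a base for $\cM$. Let $X$ be a base for $\cN$ and let
$Y\supseteq X$ be small. Each element of $Y^{\cN}$ is $f(b)$ for some
$b\in X^{\cN}$ and some $f$ mapping $X$ into $Y$, and it depends only on $b$
and $f|_X$. So $Y^{\cN}$ is small and $Y$ is a base. As
$f(b)\in(f[X])^{\cN}$, the last assertion of (1) follows.

Let $D$ be an ultrafilter on a small set $T$, and choose an injection
$e:T\times X\to M$. An element $\langle f_t(b_t):t\in T\rangle/D$ of $\cN^D$
equals $f(\langle e(t,b_t):t\in T\rangle/D)$, where $f(e(t,x))=f_t(x)$. So
the range of $e$ is a base for $\cN^D$. For an ultralimit, take the union of
bases for the members of the chain.

(2) We first show that if $\cN,\cN'$ are thin, then every elementary map $h$
from a small subset of $\cN$ into $\cN'$ extends to an elementary embedding
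of $\cN$ into an ultrapower of $\cN'$.

Choose a base $X$ for $\cN$ such that $B=X^{\cN}$ contains the domain of
$h$. Consider the statements $P(\bar b)$ true in $\cN$, where
$P\subseteq X^n$ and $\bar b\in B^n$. The set $T$ of finite sets of such
statements is small. Since $h$ is elementary, for each $t\in T$ there is a
map $g_t:B\to\cN'$ that extends $h$ and preserves the statements in $t$. Let
$D$ be a fine ultrafilter on $T$. Then
$g(b)=\langle g_t(b):t\in T\rangle/D$ preserves all our statements. Every
formula $\chi(f_1(x_1),\ldots,f_n(x_n))$ is equivalent on $X^n$ to some $P$.
Therefore $f(b)\mapsto f(g(b))$ is a well defined elementary embedding, and
it extends $h$.

Now let $\cN_0=\cN$. Take an elementary embedding $e_0$ of $\cN_0$ into an
ultrapower $\cN_1$ of $\cN'$ with $e_0(\bar b)=\bar b'$. Given
$e_n:\cN_n\to\cN_{n+1}$ and a base $X$ for $\cN_n$, extend the inverse of
$e_n|_{X^{\cN_n}}$ to an elementary embedding $e_{n+1}$ of $\cN_{n+1}$ into
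an ultrapower $\cN_{n+2}$ of $\cN_n$. Then $e_{n+1}e_n$ agrees with the
diagonal embedding on $X^{\cN_n}$, and hence everywhere. So the direct limit
of the sequence is isomorphic to an ultralimit of
$\langle\cN,\bar b\rangle$ and to an ultralimit of
$\langle\cN',\bar b'\rangle$.
\end{proof}

The further operation is a variant of the iterated ultrapower (see
\cite{chk}). We use well-founded trees instead of finite supports, in order
to have Lemma \ref{treelemma} (2). Fix a non-principal ultrafilter $U$ on
$\omega$.

Let $I$ be a linear order and $\cA$ a structure. We define {\em $I$-terms}
inductively. Each $a\in A$ is an $I$-term, called a leaf, and it has no
labels. If $i\in I$ and $t_0,t_1,\ldots$ are $I$-terms all of whose labels
are below $i$, then $t=\langle i;t_0,t_1,\ldots\rangle$ is an $I$-term. Its
labels are its top label $i$ and the labels of the $t_n$. Thus a term has
countably many labels and leaves.

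If no label of $t$ exceeds $i$, let $t|_{i,n}$ be $t_n$ when $i$ is the top
label of $t$, and $t$ otherwise. We apply this to tuples coordinatewise.
Extend each $R\subseteq A^k$ from tuples of leaves to a relation $R^*$ on
tuples of terms by
\[
(**)\qquad \bar t\in R^*\quad\mbox{iff}\quad
\{n:\bar t|_{i,n}\in R^*\}\in U,
\]
where $i$ is the largest label in $\bar t$. This recursion is well-founded,
since it lowers the rank of some coordinate and raises none. Observe that
$(**)$ holds trivially for larger $i$ too. Let $\cA^{[I]}$ be the set of
$I$-terms modulo $=^*$, with the relations $R^*$ for the basic relations $R$
of $\cA$. Sorts are treated here as unary relations.

\begin{lemma}
\label{treelemma}
(1) $\cA^{[I]}$ is a well defined elementary extension of $\cA$. The
construction commutes with reducts and with relativization to a unary
relation. If $\cA$ is infinite, then $\cA^{[I]}$ has at least $|I|$
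elements.

(2) There are canonical isomorphisms $\cA^{[1]}\cong\cA^U$ and
$\cA^{[I+J]}\cong(\cA^{[I]})^{[J]}$.

(3) An automorphism of $I$ induces, by relabelling, an automorphism of
$\cA^{[I]}$ that preserves $R^*$ for every relation $R$ on $A$.
\end{lemma}

\begin{proof}
By induction using $(**)$, the map $R\mapsto R^*$ commutes with Boolean
operations and with permuting, identifying and adding variables. It also
commutes with projections. One inclusion follows from monotonicity. For the
other, we show by induction that each $\bar t\in(\exists yR)^*$ has a
witness whose labels occur in $\bar t$. Let $i$ be the largest label in
$\bar t$. Take such witnesses $s_n$ for $\bar t|_{i,n}$ for $U$-almost all
$n$, and arbitrary leaves $s_n$ for the remaining $n$. Then
$\langle i;s_0,s_1,\ldots\rangle$ is a witness for $\bar t$. Hence $=^*$ is
a congruence and the extension is elementary.

If $P\subseteq A$ and $t\in P^*$, then replacing the leaves of $t$ outside
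$P$ by a fixed member of $P$ gives a term equivalent to $t$. This yields the
assertion on relativization. If $a_0,a_1,\ldots$ are distinct, then the
terms $\langle i;a_0,a_1,\ldots\rangle$, $i\in I$, are pairwise
inequivalent. So (1) holds.

For (2), an $(I+J)$-term is the same thing as a $J$-term whose leaves are
$I$-terms, and $(**)$ evaluates a relation in the same way under both
readings. The remaining assertions are immediate from the definitions.
\end{proof}

Call a linear order {\em flexible} if it is isomorphic to the order of an
ordered field of cofinality $\omega_1$. There are arbitrarily large flexible
orders: adjoin $\omega_1$ successive infinitely large transcendentals to any
ordered field. A flexible $I$ has coinitiality $\omega_1$, and its
automorphism group is transitive. Moreover $I_{<i}\cong I\cong I_{>i}$ for
each $i\in I$. Indeed, an ordered field is mapped isomorphically onto its
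positive part by sending $x\geq0$ to $x+1$ and $x<0$ to $1/(1-x)$. In
particular, $I+1+I$ is flexible.

\begin{definition}
\label{steadydef}
An isomorphism-closed class $K$ of $\tau$-structures is steady if

(i) $\prod_{j\in J}\cA_j/D\in K$ iff $\{j:\cA_j\in K\}\in D$, for every
ultrafilter $D$ on a small set $J$;

(ii) an ultralimit of $\cA$ is in $K$ iff $\cA\in K$;

(iii) $\cA^{[I]}\in K$ iff $\cA\in K$, for every flexible $I$.
\end{definition}

\begin{lemma}
\label{steadylemma}
(1) The steady classes include the first order definable ones. They are
closed under Boolean operations, first order quantification, relativization
and substitution.

(2) If $K$ and its complement are the classes of $\tau$-reducts of two
steady classes, then $K$ is steady.

(3) The class of linear orders of cofinality less than $\kappa$ is steady.
\end{lemma}

\begin{proof}
(1) The three operations satisfy {\L}o\'s's Theorem for first order
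formulas, and they commute with reducts and relativization. So it suffices
to prove the following. If $K$ is a steady class in $\tau\cup\{\bar c\}$ and
$K(\cA)=\{\bar a:\langle\cA,\bar a\rangle\in K\}$, then the expansion
$\cA\mapsto\langle\cA,K(\cA)\rangle$ commutes with the three operations.

For ultraproducts this is (i). For an ultralimit $\cB=\bigcup_n\cA_n$ it
follows from (i) and (ii), because $\langle\cB,\bar a\rangle$ is an
ultralimit of $\langle\cA_n,\bar a\rangle$ whenever $\bar a\in\cA_n$. For
the third operation we show that $\langle\cA^{[I]},\bar t\rangle\in K$ iff
$\bar t\in K(\cA)^*$. We use induction on $\bar t$, for all flexible $I$
simultaneously. For leaves this is (iii). Otherwise let $i$ be the largest
label in $\bar t$. By Lemma \ref{treelemma} (2),
\[
\langle\cA^{[I]},\bar t\rangle\cong
\Big(\prod_{n\in\omega}\langle\cA^{[I_{<i}]},\bar t|_{i,n}\rangle/U
\Big)^{[I_{>i}]}.
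\]
Now apply (iii), (i), the induction hypothesis and $(**)$.

(2) The operations commute with reducts. Hence both $K$ and its complement
are closed under them, and this gives (i)--(iii).

(3) An ultraproduct or ultralimit of small cofinal subsets is small and
cofinal. If all factors have cofinality at least $\kappa$, then each small
subset of their ultraproduct can be strictly bounded coordinatewise. Also,
an order of cofinality at least $\kappa$ is cofinal in its ultrapowers, and
hence in its ultralimits. This proves (i) and (ii).

Condition (iii) is clear if $\cA$ has a last element. If $\cA$ has
uncountable cofinality, then it is cofinal in $\cA^{[I]}$, since a term has
countably many leaves. Finally, suppose $a_0<a_1<\cdots$ is cofinal in
$\cA$. By induction, $\langle i;a_0,a_1,\ldots\rangle$ lies above every term
all of whose labels exceed $i$. As $I$ has coinitiality $\omega_1$, the
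cofinality of $\cA^{[I]}$ is at most $\omega_1<\kappa$.
\end{proof}

The next theorem is the main step. It says that our operations never create
a solution of an implicit definition.

\begin{theorem}
\label{descentthm}
Let $K$ be a steady class in $\tau\cup\{R\}$ such that each
$\tau$-structure has at most one expansion in $K$. Then
\[
K'=\{\langle\cA,\bar a\rangle:\ \langle\cA,R\rangle\in K\mbox{ and }
\bar a\in R\mbox{ for some }R\}
\]
is steady.
\end{theorem}

\begin{proof}
Let $R$ be $k$-ary, and call $R$ a solution on $\cA$ if
$\langle\cA,R\rangle\in K$. To simplify notation we suppress the sorts of
its arguments. Suppose $\cB$ is the result of one of the three operations,
and $R$ is a solution on $\cB$. We will show that $R$ arises by applying the
same operation to relations on the original structures. By steadiness of $K$
these relations are then solutions (almost all of them, in the case of an
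ultraproduct). Conversely, the operations take solutions to solutions. So it
will follow that $K'$ is steady.

We begin with an observation. Suppose $\cB$ is defined in a thin $\cN$ with
a parameter $a$. Let $E,E'$ be ultrafilters on small sets, and let
$\bar y\in\cB^E$ and $\bar y'\in\cB^{E'}$.
\begin{itemize}
\item[$(\dagger)$] If the type of $a\bar y$ in $\cN^E$ equals that of
$a\bar y'$ in $\cN^{E'}$, then $\bar y\in R^E$ iff $\bar y'\in R^{E'}$.
\end{itemize}
Indeed, Lemma \ref{thinlemma} gives an isomorphism between ultralimits of
$\langle\cB^E,\bar y\rangle$ and $\langle\cB^{E'},\bar y'\rangle$. The
corresponding ultralimits of $R^E$ and $R^{E'}$ are solutions. By
uniqueness, the isomorphism maps one onto the other.

{\em Ultralimits.} Let $\cB$ be an ultralimit of $\cA$, and put
$R_0=R\cap A^k$. Take a full $\cM$ with $A\subseteq M$, and let $\cN$ be its
ultralimit by the same ultrafilters. Given $\bar b\in B^k$, choose a small
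$X\subseteq A$ with $\bar b\in(X^{\cN})^k$. Consider the ultrafilter
$E=\{Z\subseteq X^k:\bar b\in Z^{\cN}\}$. Let $\bar y\in\cB^E$ be the class
of the identity map of $X^k$. Then $\bar b$ and $\bar y$ have the same type.
By $(\dagger)$, with $E'$ principal,
\[
\bar b\in R\iff\bar y\in R^E\iff R_0\cap X^k\in E\iff\bar b\in R_0^{\cN}.
\]
Thus $R$ is the ultralimit of $R_0$.

{\em Ultraproducts.} Let $\cB=\prod_{j\in J}\cA_j/D$. Take a full $\cM$
whose universe includes $J$ and all $A_j$. Then $\cB$ is defined in
$\cN=\cM^D$ with the parameter $a={\rm id}_J/D$. For a non-empty small
$s\subseteq\prod_jA_j^k$ put
\[
X=\{\langle j,x(j)\rangle:j\in J,\ x\in s\},\qquad
s^+=\{x\in s:x/D\in R\},\qquad s^-=s\setminus s^+.
\]
For $x\in s$, let $u_x$ be the ultrafilter on $X$ that is the image of $D$
under $j\mapsto\langle j,x(j)\rangle$.

We claim that $\{u_x:x\in s^+\}$ and $\{u_x:x\in s^-\}$ have disjoint
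closures in the Stone space of ultrafilters on $X$. Otherwise there are
ultrafilters $E^+$ on $s^+$ and $E^-$ on $s^-$ along which $u_x$ has the
same limit $u$. Let $\bar y^\pm\in\cB^{E^\pm}$ be the class of the map
$x\mapsto x/D$. For $Z\subseteq X$, the tuple $a\bar y^\pm$ satisfies $Z$
iff $Z\in u$. So $a\bar y^+$ and $a\bar y^-$ have the same type. But
$\bar y^+\in R^{E^+}$ and $\bar y^-\notin R^{E^-}$, contrary to $(\dagger)$.

Hence a clopen set separates the two closures. In other words, there is
$Z_s\subseteq X$ such that for all $x\in s$,
\[
x/D\in R\iff J(x,s)\in D,\qquad\mbox{where }
J(x,s)=\{j:\langle j,x(j)\rangle\in Z_s\}.
\]
Let $G$ be a fine $\kappa$-complete ultrafilter on the set of all such $s$,
and define
\[
R_j=\{\bar b\in A_j^k:\{s:\langle j,\bar b\rangle\in Z_s\}\in G\}.
\]
Fix $x\in\prod_jA_j^k$. Since $2^{|J|}<\kappa$, the set $J(x,s)$ has the
same value for $G$-almost all $s$. This value must be $\{j:x(j)\in R_j\}$.
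By fineness, one of these $s$ contains $x$. So $x/D\in R$ iff
$\{j:x(j)\in R_j\}\in D$. Thus $R=\prod_jR_j/D$.

{\em The third operation.} Let $\cB=\cA^{[I]}$ with $I$ flexible, and put
$R_0=R\cap A^k$. Let $I'$ be a copy of $I$ and let $H=I+1+I'$. We identify
$\cA^{[H]}$ with $(\cB^U)^{[I']}$. By (i) and (iii), $S=(R^U)^*$ is a
solution on this structure. On tuples of $I$-terms $S$ agrees with $R$. On
tuples of $I'$-terms with leaves in $A$ it agrees with $R_0^*$.

Let $\bar t$ be a tuple of $I$-terms. Its labels have a lower bound
$i\in I$. As $H$ is flexible, some automorphism $g$ of $H$ moves $i$ into
$I'$. Then $g\bar t$ consists of $I'$-terms with leaves in $A$. The induced
automorphism of $\cA^{[H]}$ preserves $S$ by uniqueness, and it preserves
$R_0^*$ by Lemma \ref{treelemma} (3). Therefore
\[
\bar t\in R\iff\bar t\in S\iff g\bar t\in S\iff g\bar t\in R_0^*
\iff\bar t\in R_0^*.
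\]
So $R=R_0^*$, and the proof is complete.
\end{proof}

To obtain a set of sentences and a definable satisfaction relation, we
restrict attention to definable classes. We take our stock of symbols to
consist of hereditarily finite sets.

\begin{definition}
A sentence of $\cS$ in $\tau$ is a pair of $\Sigma_2$-formulas of set
theory, with parameter $\kappa$, that define a steady class of
$\tau$-structures and its complement. The models of the sentence are the
members of the first class.
\end{definition}

Satisfaction for $\Sigma_2$-formulas is definable, so this is a legitimate
definition. The $\Sigma_2$-formulas are closed, up to equivalence, under
$\wedge$, $\vee$, $\exists$ and bounded quantifiers. They are also closed
under universal quantification over the subsets of a given set, because
``$y$ is the power set of $x$'' is $\Pi_1$. Consequently, the constructions
of Lemma \ref{steadylemma} and Theorem \ref{descentthm} do not lead out of
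$\cS$, and the class in Lemma \ref{steadylemma} (3) is defined by a sentence
of $\cS$.

\begin{theorem}
\label{compactthm}
Suppose $\kappa$ is strongly compact. Then $\cS$ is a countable regular
logic with the following properties.

(1) Every finitely satisfiable set of fewer than $\kappa$ sentences has a
model. In particular, $\cS$ is countably compact.

(2) $\cS$ has the Beth Definability Property and the $\Delta$-Interpolation
Property.

(3) $\cS$ does not have the Craig Interpolation Property, even for
one-sorted sentences.
\end{theorem}

\begin{proof}
Regularity is Lemma \ref{steadylemma} (1). Assertion (1) follows from
Definition \ref{steadydef} (i), by taking an ultraproduct indexed by the
finite subsets of the given set. Assertion (2) follows from Theorem
\ref{descentthm} and Lemma \ref{steadylemma} (2).

For (3), let $P$ be unary and $E$ binary. Call the elements of $P$ points,
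and for $b\notin P$ write $E_b=\{x\in P:E(x,b)\}$. By Lemma
\ref{steadylemma}, the following can be expressed in $\cS$.
\begin{itemize}
\item[$\varphi$:] The relation $<$ linearly orders $P$ with cofinality at
least $\kappa$, and each $E_b$ is bounded.
\item[$\psi$:] The relation $\prec$ linearly orders a set $Q$ of non-points
with cofinality less than $\kappa$. The sets $E_b$, $b\in Q$, increase along
$\prec$ and cover $P$.
\end{itemize}
An order of cofinality at least $\kappa$ is not covered by fewer than
$\kappa$ bounded sets. So $\varphi\models\neg\psi$. Assume that a sentence
$\vartheta$ of $\cS$ in $\{P,E\}$ is an interpolant.

Let $\cA_k$ have $\omega$ as its set of points, the subsets of $\omega$ of
size at most $k$ (formally distinct from the points) as its other elements,
and membership as $E$. Let $I$ be flexible with $|I|\geq\kappa$. Then
$\cA_k^{[I]}$ has at least $\kappa$ points, and all its sets $E_b$ are
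finite. So it expands to a model of $\varphi$, and therefore it satisfies
$\vartheta$. By steadiness $\vartheta$ holds in every $\cA_k$, and hence in
$\cB_0=\prod_k\cA_k/U$.

In an elementary extension of $\cB_0$, identify each non-point $b$ with
$E_b$. Call $b$ {\em roomy} if $b\cup t$ is again an element for every
finite set $t$ of points. This is expressed by a set of first order
formulas. The empty set $b_0$ is roomy in $\cB_0$, and $b\cup t$ is roomy
whenever $b$ is.

Suppose $\cB_n$ is small and $b_n\in\cB_n$ is roomy. Take a fine ultrafilter
$D_n$ on the set of finite sets of points of $\cB_n$, and put
\[
\cB_{n+1}=\cB_n^{D_n},\qquad b_{n+1}=\langle b_n\cup t\rangle_t/D_n.
\]
Then $\cB_{n+1}$ is small. The element $b_{n+1}$ is roomy, includes $b_n$,
and contains every point of $\cB_n$. So in the ultralimit
$\cB=\bigcup_n\cB_n$ the sets $b_n$ form a countable chain covering all
points. Hence $\cB$ expands to a model of $\psi$, and $\vartheta$ fails in
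$\cB$. This contradicts Definition \ref{steadydef} (ii).
\end{proof}

Apart from inaccessibility, strong compactness was used only to glue the
sets $Z_s$ together in Theorem \ref{descentthm}. We have not been able to
remove this hypothesis, and we do not claim that $\cS$ is fully compact.

\begin{problem}
Can a countably compact regular logic with properties (2) and (3) of Theorem
\ref{compactthm} be obtained in ZFC? Is there a fully compact one?
\end{problem}

\end{document}
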